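\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\CC}{\AC_\omega(\Ord^\omega)}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
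\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\power}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cat}{{}^\frown}
\newcommand{\tup}[1]{\langle#1\rangle}

\title[Countable Choice and Generic Absoluteness]{Countable Choice, Supercompactness,\\ and Generic Absoluteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E55, 03E57, 03E60}
\keywords{Countable choice, supercompact cardinals, generic absoluteness, the Chang model, symmetric extensions}

\begin{document}
\begin{abstract}
We prove in $\ZF$ that one supercompact cardinal fixes the theory of the Chang model, with real parameters, across all models of countable choice which lie between the universe and its set-generic extensions. It fixes the theory of $L(\RR)$ across all intermediate models of $\ZF$, with no choice at all. Asper\'o and Karagila had obtained generic absoluteness for the Chang model from Dependent Choice and a stationary class of supercompact cardinals. Our results answer two of their questions. We also show that countable choice cannot be replaced by a well-ordering of the reals.
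\end{abstract}
\maketitle

\section{Introduction}
Large cardinals protect a good part of mathematics from the method of forcing. Woodin showed that in $\ZFC$ with enough large cardinals, no set-forcing changes the theory of $L(\RR)$, or even that of the Chang model $\cC$, the least inner model containing every $\omega$-sequence of ordinals (see \cite{Woodin:1988} and \cite[\S3.1]{Larson:2004}). Under these hypotheses neither model satisfies the Axiom of Choice, and one would like to know how much choice the protection requires.

Asper\'o and Karagila studied this problem in \cite{AK}.\footnote{Our references to \cite{AK} and \cite{TrangWilson} follow the numbering of the arXiv versions.} They proved in $\ZF+\DC$ that if every closed unbounded class contains a supercompact cardinal, then forcing which preserves $\DC$ preserves the theory of $\cC$ with real parameters (Theorem~8.6 there). They extended this to symmetric extensions, provided that the ground model, the symmetric extension and the full generic extension all satisfy $\DC$ (Theorem~9.1). For $L(\RR)$ they needed only two supercompact cardinals (Theorem~8.7). They left open whether one supercompact cardinal is enough for $\cC$, and asked whether absoluteness for $L(\RR)$ can fail when $\DC$ is not preserved (Question~7.4). Having shown that some choice is needed in the case of $\cC$, they proposed $\DC$ as the minimal amount.

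We show that one supercompact cardinal is enough, that $L(\RR)$ needs no choice, and that $\cC$ needs only $\CC$, the statement that every countable family of non-empty sets of $\omega$-sequences of ordinals has a choice function. Even full countable choice is strictly weaker than $\DC$, by a theorem of Jensen (see \cite[Chapter~8]{Jech:AC}).

\begin{maintheorem}[$\ZF$]
Suppose that either
\begin{enumerate}
\item[(i)] there is a supercompact cardinal, or
\item[(ii)] some set-forcing forces $\ZFC$ together with a proper class of Woodin cardinals.
\end{enumerate}
Let $V[G]$ be a set-generic extension, and let $N_0$ and $N_1$ be transitive models of $\ZF$ with $V\subseteq N_i\subseteq V[G]$.
\begin{enumerate}
\item $L(\RR)^{N_0}$ and $L(\RR)^{N_1}$ have the same theory with parameters from $\RR^{N_0}\cap\RR^{N_1}$.
\item If $N_0$ and $N_1$ satisfy $\CC$, then $\cC^{N_0}$ and $\cC^{N_1}$ have the same theory with parameters from $\RR^{N_0}\cap\RR^{N_1}$.
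\end{enumerate}
Both common theories include $\AD+\DC$.
\end{maintheorem}

No choice is assumed in $V$ or in $V[G]$. The three theorems of \cite{AK} quoted above are special cases. Under (ii), the point of the theorem is that it applies to models in which choice fails.

The method of \cite{AK} is to force $\AC$ below one supercompact cardinal, in order to use a second one there. It relies on $\DC$ to ensure that this adds no $\omega$-sequences, and on the stationary class to reflect the theory of $\cC$. Our argument is different, and has two parts. In the first we isolate a set, called a \emph{blueprint}, which determines the theory of $\cC$ in any model of $\CC$ that contains it. In the second we represent a blueprint by trees on ordinals which belong to the ground model. Every intermediate model can then read its own blueprint from these trees.

The closest precedent for the first part is Mitchell's construction, in $\ZFC$, of a sharp for the Chang model \cite{Mitchell}, which followed unpublished work of Woodin. We take from Mitchell the plan of iterating a long extender over a countably closed model, the use of suitable sets, and the idea of simulating extra steps of the iteration by shorter extenders. His proof uses a generalization of Gitik's short extender forcing. We replace the forcing by a direct induction, Theorem~\ref{thm:invariance}, in which the equivalence relations of growing finite depth are modelled on Gitik's (see \cite{Gitik}). Mitchell also remarks that Woodin cardinals stabilize the theory of his sharp, and he records Woodin's observation that a version of it is coded by a set of reals which restricts correctly to inner models \cite[\S1.1]{Mitchell}. Our second part carries out this idea in $\ZF$. It depends on substantial results about determinacy, notably a theorem of Trang and Wilson \cite{TrangWilson}. These are stated as Facts~\ref{fact:AD} and~\ref{fact:models}.

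\subsection{The basic definitions}
We work in $\ZF$ unless we say otherwise. Statements about the theory of a proper class are schemes. We identify $\RR$ with $\omega^\omega$, and each real $r$ codes a sequence of reals $\tup{(r)_n\mid n<\omega}$. Note that $\CC$ implies countable choice for sets of reals, and so the regularity of $\omega_1$.

We use Woodin's definition of supercompactness \cite[Definition~220]{Woodin:2010}, as does \cite{AK}. A cardinal $\theta$ is \emph{supercompact} if for every $\alpha$ there are $\beta>\alpha$, a transitive set $N$ with $N^{V_\alpha}\subseteq N$, and an elementary $j\colon V_\beta\to N$ with critical point $\theta$ and $j(\theta)>\alpha$. Such a $\theta$ is \emph{inaccessible}: no member of $V_\theta$ can be mapped cofinally into $\theta$.

If $T$ is a tree on $\omega\times\lambda$, then $p[T]\subseteq\RR$ is its projection. Whether a tree on ordinals has an infinite branch is absolute between transitive models of $\ZF$. We also use the fact that a set of ordinals which is ordinal definable in a weakly homogeneous forcing extension belongs to the ground model.

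\section{The Chang hierarchy}
Given a class $X$ of $\omega$-sequences of ordinals, let $\cC^X_0=\varnothing$, let
\[\cC^X_{\alpha+1}=\Def(\cC^X_\alpha)\cup\{x\in X\mid x\subseteq\cC^X_\alpha\},\]
and take unions at limits. We omit $X$ when it is $\Ord^\omega$, so that $\cC=\bigcup_\alpha\cC_\alpha$.\footnote{In \cite{AK} the subscript indicates the length of the sequences. Here it always indicates a level.} By recursion on the levels one defines, without parameters and without choice, a surjection $\Phi\colon\Ord^\omega\to\cC$.

Suppose that $\cf\delta>\omega$ and $\cC_\delta\models\ZF$. A \emph{diagram} is a set $p$ of formulas, in variables $v_i$ for $i\in I$, with the following two properties.
\begin{enumerate}
\item[(a)] The restriction of $p$ to any finite set of variables is the complete type in $\cC_\delta$ of a tuple from $\delta^\omega$.
\item[(b)] If the formula $\exists y\in\Ord^\omega\,\psi(\vec v,y)$ is in $p$, then so is $\psi(\vec v,v_i)$ for some $i$.
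\end{enumerate}
A well-founded diagram is determined by the way it orders the ordinals $v_i(n)$.

\begin{lemma}\label{lem:diagram}
Let $p$ be a diagram, and let $x_i\in\eta^\omega$, for $i\in I$, be sequences whose ranges cover $\eta$. Suppose that $v_i(m)\leq v_k(n)$ is in $p$ exactly when $x_i(m)\leq x_k(n)$. Then $p$ is the type of $\tup{x_i\mid i\in I}$ in $\cC^X_\eta$, where $X=\{x_i\mid i\in I\}$.
\end{lemma}
\begin{proof}
By (b), the terms $\Phi(v_i)$ provide witnesses for all existential formulas in $p$. So they form a term model $N$ of $p$, and $N\models\ZF+V=\cC$. By (b) again, every ordinal of $N$ has the form $v_i(0)$, so $v_i(n)\mapsto x_i(n)$ is an isomorphism between the ordinals of $N$ and $\eta$. We may therefore take $N$ to be transitive, and then $v_i$ denotes $x_i$. By (b), the $\omega$-sequences of ordinals in $N$ are exactly the members of $X$. Hence the Chang hierarchy of $N$ is $\tup{\cC^X_\alpha\mid\alpha<\eta}$.
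\end{proof}

\part{Blueprints for the Chang model}
\section{Iterated ultrapowers}
In this section we work in $\ZFC$. We fix an inaccessible cardinal $\delta$ and a measurable cardinal $\kappa<\delta$.

An \emph{extender on $\kappa$} is a family $E=\tup{E_a\mid a\in V_\lambda}$ of measures $E_a=\{X\subseteq V_\kappa\mid a\in j(X)\}$, where $j\colon V\to N$ has critical point $\kappa$, $V_\lambda\subseteq N$ and $\lambda\leq j(\kappa)$. We also require that $\lambda<\delta$ and $\cf\lambda>\kappa$, and we write $\lambda=\lh E$. Let $j_E\colon V\to\Ult(V,E)$ be the ultrapower map. The ultrapower includes $V_\lambda$ and is closed under $\kappa$-sequences. In particular it has the same $\cC_\delta$ as $V$.

A \emph{pair} is some $(E,a)$ with $a\in V_{\lh E}$. A \emph{system on $\kappa$} is a sequence of pairs $s=\tup{(E_\beta,a_\beta)\mid\beta<\gamma}$ with $\gamma<\kappa$, and the $a_\beta$ are its \emph{generators}. It determines the linear iteration of $V$ which applies $j_{0\beta}(E_\beta)$ at stage $\beta$. We write $j_s\colon V\to M_s$ for $j_{0\gamma}$. The model $M_s$ is well-founded and $j_s(\delta)=\delta$. A \emph{term} is a function $f$ with domain $(V_\kappa)^u$, where $u\subseteq\gamma$ is a finite set called its \emph{support}. Its \emph{value} is
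\[f[s]=j_s(f)(\tup{j_{0\beta}(a_\beta)\mid\beta\in u}).\]
If $\vec f$ is an $\omega$-sequence of terms, then $\vec f[s]$ is the sequence of their values. Systems on other measurable cardinals are defined in the same way, and we allow systems to be indexed by arbitrary well-orders.

\begin{lemma}\label{lem:values}
Let $s$ be a system as above.
\begin{enumerate}
\item For ordinal-valued terms, $f[s]\leq g[s]$ if and only if $f\leq g$ almost everywhere with respect to the Fubini product of the measures $(E_\beta)_{a_\beta}$, for $\beta$ in the two supports.
\item Every member of $M_s$ is $f[t]$ for some term $f$ and some system $t$ with the same extenders as $s$.
\item If $s=s_0\cat s_1$, then $f[s]=g[s_0]$, where $g(c)=f(c,\cdot)[s_1]$. In particular $j_s=j_{s_0}\circ j_{s_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item is \L o\'s's Theorem. The third holds because $j_{s_0}$ sends the iteration of $V$ by $s_1$ to the remainder of the iteration by $s$.

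We prove the second by induction on the length, limit stages being clear. A member of the $(\beta+1)$st model is $j_{\beta,\beta+1}(g)(b)$, where $g$ and $b\in j_{0\beta}(V_{\lh E_\beta})$ lie in the $\beta$th model. By induction, and by pairing generators, $g$ and $b$ are values in one system of length $\beta$. The term $h$ for $b$ may be taken to map into $V_{\lh E_\beta}$, so $h\in V_{\lh E_\beta}$. Use $h$ as the generator at $\beta$. Then $b$ is obtained by applying $j_{0\beta}(h)$ to the images of the earlier generators, which gives the required term.
\end{proof}

To \emph{extend} $s$ at $\beta$ is to replace $a_\beta$ by some $\tup{a_\beta,b}$. When doing so we tacitly compose the old terms with the projection, so that they keep their values. Since $V_{\lh E_\beta}$ is closed under $\omega$-sequences, every $x\in\delta^\omega$ takes the form $\vec f[s]$, for terms into $\delta$, once $s$ has been extended at countably many coordinates.

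By (1) and (2), an ordinal $f[s]$ is the rank of $(f,s)$ in a prewellorder of all such representations, and this prewellorder is computed from the measures. So if $P$ is an inner model with $f\in P$ and $s\in V_\alpha\subseteq P$ for some limit $\alpha$, then
\begin{equation}\label{eq:rank}
f[s]^P\leq f[s],\text{ with equality if $P$ is closed under $\kappa$-sequences.}
\end{equation}

The next two lemmas adapt Kunen's lemmas on commuting ultrapowers \cite{Kunen}.

\begin{lemma}\label{lem:commute}
Let $t\in V_\alpha$ be a system on $\nu$, with $\alpha$ a limit. Let $k\colon P\to Q$ be an elementary embedding between inner models including $V_\alpha$, which is the identity on $V_\alpha$. If $P$ is closed under $\nu$-sequences, then $k(\eta)\leq j_t(k\restriction\Ord)(\eta)$ for all $\eta$. If $Q$ is also closed under $\nu$-sequences, then equality holds.
\end{lemma}
\begin{proof}
Changing finitely many generators of $t$, we may assume that $\eta=f[t]$. Then $j_t(k\restriction\Ord)(\eta)=(k\circ f)[t]$, whereas $k(\eta)=k(f[t]^P)=(k\circ f)[t]^Q$. Now apply \eqref{eq:rank}.
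\end{proof}

\begin{lemma}\label{lem:kunen}
If $E$ is an extender on $\kappa$ and $t\in V_{\lh E}$ is a system on $\kappa$, then $j_t\circ j_E$ and $j_E$ agree on the ordinals.
\end{lemma}
\begin{proof}
Call $\xi$ \emph{bad} if it is moved by systems in $V_\kappa$ on arbitrarily large cardinals below $\kappa$. Suppose that $\xi$ is the least bad ordinal, and let $s\in V_\kappa$ move it. Let $s'\in V_\kappa$ be a system on a cardinal above the rank of $s$ which also moves $\xi$. By Lemma~\ref{lem:commute} with $k=j_{s'}$, the system $j_s(s')$ moves $\xi$ in $M_s$. As $j_s(\kappa)=\kappa$, it follows that $\xi$ is bad in $M_s$. But the least bad ordinal there is $j_s(\xi)>\xi$.

So no ordinal is bad. Given $\xi$, fix $\alpha<\kappa$ such that all systems in $V_\kappa$ on cardinals above $\alpha$ fix $\xi$. By elementarity, $t$ fixes $j_E(\xi)$ in $\Ult(V,E)$, and by \eqref{eq:rank} it does so in $V$.
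\end{proof}

We will need to apply this at infinitely many places at once.

\begin{lemma}\label{lem:delete}
Let $E$ be an extender on $\kappa$. Let the system $s$ be the concatenation of blocks $t_\beta\cat(E,\varnothing)$ for $\beta<\gamma$, where each $t_\beta\in V_{\lh E}$ is a possibly empty system on $\kappa$. Then $j_s$ agrees on $\delta$ with the map of the $\gamma$-th iterate of $V$ by $E$.
\end{lemma}
\begin{proof}
Let $j_{\alpha\beta}$ be the maps of the iteration by $E$, and let $e_n=j_{n,n+1}\restriction\delta$ for $n<\omega$. Then $j_E(e_n)=e_{n+1}$. Let $h_\beta=j_{t_\beta}\circ j_E$. By Lemma~\ref{lem:kunen}, $h_\beta\restriction\delta=e_0$. The finite iterates of $V$ by $E$ are closed under $\kappa$-sequences, so Lemma~\ref{lem:commute} with $k=j_{n+1,n+2}$ gives $h_\beta(e_n)=j_{t_\beta}(e_{n+1})=e_{n+1}$.

Let $j'_{\alpha\beta}$ be the maps of the iteration by $s$ between the boundaries of the blocks. We show by induction on $\beta\leq\gamma$ that $j'_{\alpha\beta}\restriction\delta=j_{\alpha\beta}\restriction\delta$ for $\alpha\leq\beta$, and that $j'_{0\beta}(e_n)=j_{0\beta}(e_n)$ for all $n$. At successor steps,
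\begin{gather*}
j'_{\beta,\beta+1}\restriction\delta=j'_{0\beta}(h_\beta\restriction\delta)=j_{0\beta}(e_0)=j_{\beta,\beta+1}\restriction\delta,\\
j'_{0,\beta+1}(e_n)=j'_{0\beta}(h_\beta(e_n))=j_{0\beta}(e_{n+1})=j_{0,\beta+1}(e_n).
\end{gather*}
At a limit $\beta$, both iterations take the direct limit of the structures $(\delta,<,j_{0\alpha}(e_n))_{n<\omega}$, for $\alpha<\beta$, along the same maps.
\end{proof}

The main result of this section says that the Chang model can tell apart only a small number of pairs. From here on all pairs are on $\kappa$, and all terms take values in $\delta$. An equivalence relation is \emph{small} if it has fewer than $\delta$ classes.

\begin{theorem}[$\ZFC$]\label{thm:invariance}
There is a small equivalence relation $\sim$ on pairs with the following property. If $s$ and $s'$ are systems of the same length and $s(\beta)\sim s'(\beta)$ for all $\beta$, then for every $\omega$-sequence of terms $\vec f$, the sequences $\vec f[s]$ and $\vec f[s']$ have the same type in $\cC_\delta$.
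\end{theorem}
\begin{proof}
By induction on $\gamma<\kappa$ we define small equivalence relations $\sim_\gamma$, each refining the previous ones, such that $\sim_\gamma$ works for systems of length $\gamma$. Their intersection is as required. Let $(E,a)\sim_0(F,b)$ if $E_a=F_b$. By Lemma~\ref{lem:values}(3), the statement for $\gamma$ has the following consequence for longer systems.
\begin{itemize}
\item[$(*)$] Replacing the first $\gamma$ pairs of $s$ by $\sim_\gamma$-equivalent ones does not change the type of $\vec f[s]$.
\end{itemize}
By interleaving, the same is true for finitely many sequences of terms together.

\smallskip
\emph{Suppose that $\gamma=\beta+1$.} Choose $\rho<\delta$ with $\cf\rho>\kappa$ such that $V_\rho$ meets every $\sim_\beta$-class. For distinct pairs, let $(E,a)\sim_\gamma(F,b)$ if they are $\sim_\beta$-equivalent, both extenders have length greater than $\rho$, and $E_{\tup{t,a}}=F_{\tup{t,b}}$ for all $t\in V_\rho$. This relation is small.

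Let $s$ and $s'$ be pointwise $\sim_\gamma$-equivalent. By $(*)$ for $\beta$, we may assume that $s=t\cat(E,a)$ and $s'=t\cat(F,b)$ for one $t\in V_\rho$. We may also assume that the last pairs are distinct, and that $\beta$ is in the support of every $f_n$. Given a system $\bar t\in V_\kappa$ of length $\beta$ on some $\bar\kappa<\kappa$, and $\bar a\in V_\kappa$, restrict the functions $f_n(\cdot,\bar a)$ to tuples from $V_{\bar\kappa}$, and let $x(\bar t,\bar a)$ be the sequence of their values in $\bar t$. For a formula $\varphi$ let
\[X_\varphi=\{\tup{\bar t,\bar a}\in V_\kappa\mid\cC_\delta\models\varphi(x(\bar t,\bar a))\}.\]
By \eqref{eq:rank} and Lemma~\ref{lem:values}(3), $j_E(x)(t,a)=\vec f[s]$. Since $j_E(\cC_\delta)=\cC_\delta$, we get
\[\cC_\delta\models\varphi(\vec f[s])\iff X_\varphi\in E_{\tup{t,a}}.\]
The same holds for $s'$ and $F_{\tup{t,b}}$, and the two measures are equal.

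\smallskip
\emph{Suppose that $\gamma$ is a limit.} Let $\approx_0$ be the intersection of the $\sim_\beta$ for $\beta<\gamma$. Let $(E,a)\approx_{k+1}(F,b)$ if $(E,a)\approx_k(F,b)$, and the pairs of the form $(E,\tup{a,a'})$ meet the same $\approx_k$-classes as the pairs of the form $(F,\tup{b,b'})$. Let $\sim_\gamma$ be the intersection of the $\approx_k$. All these relations are small, as $\delta$ is inaccessible.

Let $s$ and $s'$ be pointwise $\sim_\gamma$-equivalent, and let $\vec f_0=\vec f$. We modify the two systems in $\omega$ steps, choosing sequences of terms $\vec f_n$ and ordinals $0=\gamma_0<\gamma_1<\dots<\gamma$. At the start of step $n$ the systems will be equal below $\gamma_n$. If $\cf\gamma=\omega$, we fix the $\gamma_n$ in advance, cofinal in $\gamma$.

Step $n$ considers one of the two systems and a formula $\psi(v_0,\dots,v_n,y)$. We arrange that every formula is eventually considered with each system. Suppose that some $y\in\delta^\omega$ satisfies $\psi$ in $\cC_\delta$, together with the values of $\vec f_0,\dots,\vec f_n$ in that system. Then we extend that system on a countable set $B_n$ of coordinates, so that $y$ becomes the value of some $\vec f_{n+1}$. If there is no such $y$, let $B_n=\varnothing$ and $\vec f_{n+1}=\vec f_0$.

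Next we extend the other system at each $\beta\in B_n$. If $\beta<\gamma_n$, we use the same generator. If $\beta\geq\gamma_n$, there are two cases.
\begin{itemize}
\item If $\cf\gamma=\omega$, let $m\geq n$ be such that $\gamma_m\leq\beta<\gamma_{m+1}$. Inductively, the two pairs at $\beta$ were $\approx_{m-n+1}$-equivalent at the start of the step. We extend so that they are $\approx_{m-n}$-equivalent.
\item If $\cf\gamma>\omega$, the pairs at $\beta$ have not been modified at an earlier step. We extend so that they are $\approx_0$-equivalent. In this case we choose $\gamma_{n+1}$ above $\gamma_n$ and all of $B_n$.
\end{itemize}
Finally, we overwrite $s'$ by $s$ on the interval $[\gamma_n,\gamma_{n+1})$. The systems are pointwise $\approx_0$-equivalent throughout. So by $(*)$ for $\gamma_{n+1}$, overwriting does not change the type of $(\vec f_0[s'],\dots,\vec f_{n+1}[s'])$.

Thus the values $\vec f_n[s]$, once defined, never change, and neither do the types of finite tuples of the $\vec f_n[s']$. We obtain two diagrams $p$ and $p'$ in the variables $v_n$. By Lemma~\ref{lem:values}(1), they order the $v_n(i)$ in the same way. This ordering is well-founded, since $p$ is realized by the $\vec f_n[s]$. By Lemma~\ref{lem:diagram}, $p=p'$. In particular the original $\vec f[s]$ and $\vec f[s']$ have the same type.
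\end{proof}

\section{Blueprints}
We now record what the previous section says about ordinals alone, in a form which makes sense in $\ZF$.

Let $D$ assign to each increasing map between finite ordinals an increasing map $\delta\to\delta$, respecting identities and composition. For a well-order $W$, take a copy of $\delta$ for each finite $u\subseteq W$, and let $D(W)$ be the direct limit of these along the maps given by the inclusions. For $W_0\subseteq W$ we get an increasing map $\iota_{W_0,W}\colon D(W_0)\to D(W)$. When $D(W)$ is well-founded we identify it with its order type. Given $\kappa<\delta$, we write $\kappa_\gamma=\iota_{\varnothing,\gamma}(\kappa)$.

\begin{definition}\label{def:blueprint}
A triple $(\kappa,\delta,D)$ as above is a \emph{blueprint} if the following hold.
\begin{enumerate}
\item $\omega\leq\kappa<\delta$, $\cf\delta>\omega$, and $\cC_\delta\models\ZF$.
\item $D(W)=\delta$ for every ordinal $W<\omega_1\cdot\omega_1$.
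\item For $m<\omega$, the critical point of $\iota_{m,m+1}$ is $\kappa_m$, and $\iota_{\{m\},m+1}(\kappa)=\kappa_m$.
\item Let $B\subseteq W_0\subseteq W<\omega_1\cdot\omega_1$, where $B$ is countable and $W\setminus W_0$ is a union of countably many intervals. Suppose that for each $w\in W\setminus W_0$, the least member of $W_0$ above $w$ exists and is not in $B$. Then for all $x\in D(B)^\omega$, the sequences $\iota_{B,W}\circ x$ and $\iota_{B,W_0}\circ x$ have the same type in $\cC_\delta$.
\end{enumerate}
\end{definition}

The sets quantified over in (4) are coded by $\omega$-sequences of ordinals. So being a blueprint is absolute between transitive models of $\ZF$ which contain the triple and have the same $\omega$-sequences of their common ordinals.

In $\ZFC$, an extender $E$ on $\kappa$ gives such an assignment $D_E$. For systems $s$ indexed by $W$ which use only $E$, let $\iota_{W_0,W}(f[s\restriction W_0])=f[s]$. By Lemma~\ref{lem:values} this is well defined, and it sends the map $n\to n+1$ omitting $m$ to $j_{m,m+1}\restriction\delta$. Hence $D_E$ is determined by the action of the finite iteration maps on the ordinals.

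\begin{theorem}[$\ZFC$]\label{thm:exists}
Let $\delta$ be inaccessible, and let $\cE$ be a set of extenders on $\kappa<\delta$ whose lengths are unbounded in $\delta$. Then $(\kappa,\delta,D_E)$ is a blueprint for some $E\in\cE$.
\end{theorem}
\begin{proof}
As $\sim$ is small, there are $E,F\in\cE$ with $F\in V_{\lh E}$ and $(F,\varnothing)\sim(E,\varnothing)$. Conditions (1)--(3) hold for any extender, so we check (4).

Take a system $s$ indexed by $W$ which uses only $E$ and has generator $\varnothing$ outside $B$, and terms with supports in $B$, such that $x=\vec f[s\restriction B]$. We must compare $\vec f[s]$ and $\vec f[s\restriction W_0]$. Let $s'$ be obtained from $s$ by putting $(F,\varnothing)$ at every coordinate outside $W_0$. By Theorem~\ref{thm:invariance}, $\vec f[s]$ and $\vec f[s']$ have the same type.

It remains to see that $f_n[s']=f_n[s\restriction W_0]$. The complement of the support of $f_n$ consists of finitely many maximal intervals $J$ of $W$. By Lemma~\ref{lem:values}(3), $f_n[s']$ depends on $s'\restriction J$ only through $j_{s'\restriction J}\restriction\delta$. By the assumption on $W_0$, the system $s'\restriction J$ is a concatenation of blocks as in Lemma~\ref{lem:delete}, one for each member of $J\cap W_0$. So this map equals $j_{s\restriction(J\cap W_0)}\restriction\delta$, as required.
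\end{proof}

Let $B$ be a subset of an ordinal $\Omega$. The \emph{gaps} of $B$ are the maximal non-empty intervals of $\Omega\setminus B$. Adapting Mitchell's terminology, we call $B$ \emph{suitable in $\Omega$} if it is countable and every gap has uncountable cofinality. The union of two suitable sets is suitable, since each of its gaps is a final segment of a gap of one of them.

\begin{lemma}[$\ZF+\CC$]\label{lem:suitable}
Every countable $B_0\subseteq\Omega$ is included in a set suitable in $\Omega$.
\end{lemma}
\begin{proof}
Closing $B_0$ off in $\omega$ steps would use $\DC$, so we argue instead by induction on $\Omega$. If $\Omega=\alpha+1$, add $\alpha$ to a set which is suitable in $\alpha$ and includes $B_0\cap\alpha$. If $\cf\Omega>\omega$, then $B_0\subseteq\alpha+1$ for some $\alpha<\Omega$, and a set suitable in $\alpha+1$ contains $\alpha$ and is suitable in $\Omega$.

Suppose that $\tup{\alpha_n\mid n<\omega}$ is increasing and cofinal in $\Omega$. By $\CC$, choose enumerations of sets $S_n\supseteq B_0\cap(\alpha_n+1)$ suitable in $\alpha_n+1$. The union of $S_0$ and the sets $S_{n+1}\setminus(\alpha_n+1)$ is countable, includes $B_0$, and contains every $\alpha_n$. Each of its gaps is a final segment of a gap of some $S_n$.
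\end{proof}

\begin{theorem}[$\ZF+\CC$]\label{thm:stretch}
If $(\kappa,\delta,D)$ is a blueprint, then $\cC$ and $\cC_{\kappa_{\omega_1}}$ have the same theory with real parameters.
\end{theorem}
\begin{proof}
Let $\Omega$ be an ordinal. The set $D(\Omega)$ is well-orderable, so if it were ill-founded it would have a descending sequence. Any $\omega$-sequence from $D(\Omega)$ lies in the range of $\iota_{B,\Omega}$ for a countable $B$, and $D(B)$ is well-founded. So $D(\Omega)$ is an ordinal.

\begin{claim}
For $\gamma<\gamma'$, the map $\iota_{\gamma,\gamma'}$ is the identity below $\kappa_\gamma$. The function $\gamma\mapsto\kappa_\gamma$ is strictly increasing and continuous.
\end{claim}
\begin{proof}
Let $\xi<\kappa_\gamma$ and $\eta<\iota_{\gamma,\gamma'}(\xi)$. Take a finite $u\subseteq\gamma'$ such that $\eta$ comes from $D(u)$ and $\xi$ comes from $D(u\cap\gamma)$. By (3), $\iota_{u\cap\gamma,u}$ is the identity up to and including the preimage of $\xi$, so $\eta$ also comes from $D(u\cap\gamma)$. Thus $\iota_{\gamma,\gamma'}$ maps $\kappa_\gamma$ onto an initial segment, which proves the first assertion. Continuity follows, since for a limit $\gamma$ every ordinal below $\kappa_\gamma$ comes from below some $\kappa_\beta$ with $\beta<\gamma$. Finally, by (3) and the same passage to finite sets, $\iota_{\{\gamma\},\gamma+1}(\kappa)$ is above every $\xi<\kappa_\gamma$ and below $\kappa_{\gamma+1}$.
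\end{proof}

Suppose now that $\cf\Omega>\omega$. For a suitable $B\subseteq\Omega$, let $B^+$ be the well-order obtained from $\Omega$ by replacing each gap of $B$ by a copy of $\omega_1$. There are countably many gaps, so $B^+$ has order type less than $\omega_1\cdot\omega_1$.

We define a diagram $p$ with one variable for each $x\in D(\Omega)^\omega$. Given $x_1,\dots,x_n$, by Lemma~\ref{lem:suitable} there is a suitable $B$ such that each $x_i$ is $\iota_{B,\Omega}\circ y_i$ for some $y_i\in D(B)^\omega$. We let $p$ assign to $x_1,\dots,x_n$ the type in $\cC_\delta$ of
\[(\iota_{B,B^+}\circ y_1,\dots,\iota_{B,B^+}\circ y_n).\]

To see that this is independent of $B$, it is enough to compare $B$ with a suitable $B'\supseteq B$. As $B'$ is bounded in every gap of $B$, each gap of $B$ ends with a gap of $B'$. Let $W=(B')^+$, and let $W_0$ consist of $B$ and the copies of $\omega_1$ which replace these final gaps. Then $W_0$ is isomorphic to $B^+$ over $B$, and $W\setminus W_0$ has at most one interval for each gap of $B$. Each such interval is followed by the first point of a copy of $\omega_1$. So (4) applies, and the two types agree.

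Next we check that $p$ has witnesses. Let $z\in\delta^\omega=D(B^+)^\omega$ witness an existential formula about the displayed tuple. Then $z=\iota_{B_1,B^+}\circ y$, where $B_1$ consists of $B$ and a countable initial segment of each copy of $\omega_1$. Let $B'\subseteq\Omega$ consist of $B$ and the initial segments of the same lengths of the corresponding gaps. Then $B'$ is suitable, and there is an isomorphism $B^+\to(B')^+$ which fixes $B$ and carries $B_1$ onto $B'$. Hence the variable of $\iota_{B',\Omega}\circ y$ is a witness in $p$.

The maps $\iota$ are increasing, so $p$ orders the ordinals $x(n)$ correctly. By Lemma~\ref{lem:diagram}, $p$ gives the true types of the members of $D(\Omega)^\omega$ in $\cC_{D(\Omega)}$. Now take $B=\varnothing$, so that $B^+=\omega_1$. For every real $r$, the type of $(r,\kappa_\Omega)$ in $\cC_{D(\Omega)}$ is the type of $(r,\kappa_{\omega_1})$ in $\cC_\delta$. In particular,
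\[\cC_{\kappa_\Omega}\models\varphi(r)\iff\cC_{\kappa_{\omega_1}}\models\varphi(r).\]
Given $\varphi$, by the claim and the Reflection Theorem there is a closed unbounded class of $\Omega$ for which $\varphi$ is absolute between $\cC_{\kappa_\Omega}$ and $\cC$. Since $\omega_1$ is regular, this class has a member of uncountable cofinality.
\end{proof}

\part{Generic absoluteness without Dependent Choice}
\section{Suslin codes}
A blueprint depends on the $\omega$-sequences of the model in which it lives. In order to pass between models with different reals, we code it by a set of reals.

\begin{definition}\label{def:code}
A set $A\subseteq\RR$ is a \emph{code} if there are $M$, $b$ and $\pi$ such that:
\begin{enumerate}
\item $M$ is a transitive model of $\ZF+\DC+\AD+{}$``$\RR^\#$ exists''${}+{}$``$b$ is a blueprint'', and $\RR\subseteq M$;
\item $\pi\colon\RR\to M$ is a surjection, and $\tup{\pi((r)_n)\mid n<\omega}\in M$ for every real $r$;
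\item $A$ is the set of all reals $\tup{\ulcorner\varphi\urcorner}\cat r$ such that $(M,\in,b)\models\varphi(\pi((r)_0),\pi((r)_1),\dots)$.
\end{enumerate}
\end{definition}

The set $A$ determines $M$, $b$ and $\pi$. We write $(\RR,A)$ for the standard model of second order arithmetic with the predicate $A$. To be a code, $A$ must satisfy a first-order condition over $(\RR,A)$, and the membership relation it describes must be well-founded. The first-order condition says that $A$ obeys Tarski's recursion and contains the axioms in (1), and that every real and every coded sequence is represented. Under $\DC$, well-foundedness is also first-order over $(\RR,A)$.

\begin{definition}
A \emph{Suslin code} is a sequence $T=\tup{T_\varphi}$ of trees on $\omega\times\lambda$, for some ordinal $\lambda$, such that for some code $A$ and every formula $\varphi$ with one free real variable,
\[p[T_\varphi]=\{r\mid(\RR,A)\models\varphi(r)\}.\]
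We call the corresponding $(M,\in,b)$ the \emph{model of $T$}.
\end{definition}

\begin{lemma}\label{lem:restrict}
Let $N$ and $U$ be transitive models of a large enough fragment of $\ZF$, with $\RR^N\subseteq\RR^U$ and $T\in N\cap U$. If $T$ is a Suslin code in $U$, then it is one in $N$. Moreover, its model in $N$ embeds elementarily into its model in $U$, by a map fixing the reals.
\end{lemma}
\begin{proof}
Let $A$ be the code in $U$. By absoluteness, $p[T_\varphi]^N=p[T_\varphi]^U\cap N$, and in particular $A\cap N\in N$. Suppose that $x\in\RR^N$ and $(\RR^U,A)\models\exists y\,\psi(x,y)$. Let $\varphi(z)$ be $\psi((z)_0,(z)_1)$. The tree of attempts to build a branch of $T_\varphi$ whose projection $z$ has $(z)_0=x$ is a tree on ordinals in $N\cap U$. It has a branch in $U$, and therefore in $N$.

Hence $(\RR^N,A\cap N)\prec(\RR^U,A)$, and $A\cap N$ satisfies the first-order condition. Its membership relation is a restriction of a well-founded relation, so it is a code in $N$. The embedding is $\pi^N(r)\mapsto\pi^U(r)$.
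\end{proof}

We will find Suslin codes inside a model of determinacy. Let $\cF$ be the club filter on $\power_{\omega_1}(\RR)$, generated by the sets of closure points of functions $\RR^{<\omega}\to[\RR]^{<\omega}$. Let $L(\RR,\cF)$ be the model constructed over $\RR$ with $\cF$ as a predicate. We say that $L(\RR,\cF)$ is \emph{determined} if it satisfies $\AD+\DC$, and $\cF$ restricts in it to a normal, fine, countably complete ultrafilter. Normality means that if $\varnothing\neq Y_\sigma\subseteq\sigma$ for almost all $\sigma$, then some real belongs to almost all $Y_\sigma$.

\begin{fact}\label{fact:AD}\leavevmode
\begin{enumerate}
\item \textup{(Woodin; \cite[\S5]{KoellnerWoodin})} Assume $\AD+\DC+V=L(\RR)$. For every set $X$, the cardinal $\Theta$ is Woodin in $\HOD_{\{X\}}$, where $X$ is used as a single parameter.
\item \textup{(\cite{Trang})} If $L(\RR,\cF)$ is determined, then it satisfies $\AD^+$.
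\item \textup{(Woodin; see \cite{SteelTrang,Larson:2023})} Under $\AD^+$, the lightface pointclass $\Sigma^2_1$ has the scale property, and every true $\Sigma^2_1$ sentence has a $\Delta^2_1$ witness.
\end{enumerate}
\end{fact}

The next proof averages the models $\HOD_{\sigma\cup\{\sigma\}}$ over the measure. This device is familiar from the work of Woodin and Trang on these models of determinacy (see \cite{Trang}).

\begin{theorem}[$\ZF$]\label{thm:code}
If $L(\RR,\cF)$ is determined, then there is an ordinal definable Suslin code.
\end{theorem}
\begin{proof}
Work in $L(\RR,\cF)$. For $\sigma\in\power_{\omega_1}(\RR)$ let $H_\sigma=\HOD_{\{\sigma\}}$ and $N_\sigma=\HOD_{\sigma\cup\{\sigma\}}$, both computed in $L(\RR)$, and let $\Theta=\Theta^{L(\RR)}$. For almost all $\sigma$, each member of $N_\sigma$ is ordinal definable from $\sigma$ and one real in $\sigma$. In particular, inside $N_\sigma$ every non-empty set is a surjective image of some $\alpha\times\sigma$.

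Normality has two consequences. First, given non-empty sets $Y_\sigma\subseteq N_\sigma$, we can select a member of almost every $Y_\sigma$: fix a real $r$ such that almost every $Y_\sigma$ has a member ordinal definable from $\sigma$ and $r$, and take the least one. Second, given sets $A_\sigma\subseteq\sigma$, let $A$ be the set of reals which belong to almost all $A_\sigma$. By induction on formulas,
\begin{equation}\label{eq:los}
(\RR,A)\models\varphi(r)\iff(\sigma,A_\sigma)\models\varphi(r)\text{ for almost all }\sigma.
\end{equation}

For almost all $\sigma$ we have $\RR\cap N_\sigma=\sigma$. Otherwise we could select reals $y_\sigma\in N_\sigma\setminus\sigma$. These are almost all equal by countable completeness, contrary to fineness. Also, almost every $N_\sigma$ satisfies $\AD$ and $\DC_\RR$, since by \eqref{eq:los} a selection of counterexamples would give a counterexample in $L(\RR,\cF)$. Using the surjections above, $\DC_\RR$ implies $\DC$ in $N_\sigma$.

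\begin{claim}
For every $\sigma$ with these properties, $V_\Theta^{N_\sigma}$ is a model of $\ZF$ containing a blueprint of $N_\sigma$.
\end{claim}
\begin{proof}
We recall Vop\v enka's argument. Order by projection the non-empty subsets of the sets $\sigma^n$ which are ordinal definable from $\sigma$ in $L(\RR)$. They form a well-orderable family of subsets of a countable set, so by $\AD$ this partial order is countable, and it has a copy in $H_\sigma$. If $z\colon\omega\to\sigma$ is generic over $N_\sigma$, then the conditions containing an initial segment of $z$ form an $H_\sigma$-generic filter $K$. Every member of $N_\sigma$ is coded by a relation on some $\alpha\times\sigma$ which is ordinal definable from $\sigma$ and some $z(n)$, and $K$ computes this relation. So $N_\sigma\subseteq H_\sigma[K]$.

Let $g\subseteq\Col(\omega_1,\RR)^{N_\sigma}$ be generic over $H_\sigma[K]$. Then $N_\sigma[g]$ is a model of $\ZFC$ between $H_\sigma$ and $H_\sigma[K][g]$. By the intermediate model theorem \cite[Lemma~15.43]{Jech:ST}, it is an extension of $H_\sigma$ by a forcing of size less than $\Theta$. In particular $\Theta$ is inaccessible in $N_\sigma[g]$, so $V_\Theta^{N_\sigma}\models\ZF$.

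By Fact~\ref{fact:AD}(1), there are $\kappa<\delta<\Theta$ above the size of this forcing such that, in $H_\sigma$, $\delta$ is inaccessible and $\kappa$ carries extenders of lengths unbounded in $\delta$. By the Levy--Solovay argument \cite{LevySolovay}, these extenders and their finite iterations lift to $N_\sigma[g]$ with the same action on the ordinals. Apply Theorem~\ref{thm:exists} in $N_\sigma[g]$ to the set of lifted extenders. The resulting blueprint belongs to $H_\sigma$, and so to $N_\sigma$. Since $N_\sigma\models\DC$, the filter $g$ adds no $\omega$-sequences of ordinals, so it is a blueprint in $N_\sigma$.
\end{proof}

\begin{claim}
For every such $\sigma$, there is a code in $N_\sigma$.
\end{claim}
\begin{proof}
The sharp of $\sigma$ exists in $L(\RR)$ and is definable from $\sigma$, so it is in $N_\sigma$. Work in $N_\sigma$. Fix a blueprint $b\in V_\Theta$, a surjection $h\colon\alpha\times\RR\to V_\Theta$, and a surjection $\RR\to\omega_1\times\RR$. We define increasing sets $X_\nu\subseteq V_\Theta$ and surjections $\pi_\nu\colon\RR\to X_\nu$ for $\nu\leq\omega_1$. Let $X_0=\RR\cup\{b\}$, and take unions at limits.

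To obtain $X_{\nu+1}$, add to $X_\nu$ all the sequences $\tup{\pi_\nu((r)_n)\mid n<\omega}$. For each existential formula true in $V_\Theta$ with parameters in $X_\nu$, also add all of $h[\{\xi\}\times\RR]$, where $\xi$ is least such that this set contains a witness. At every stage the new surjection is defined uniformly from the earlier ones and the fixed data, so no choices are made.

Then $X_{\omega_1}\prec V_\Theta$, and by $\DC$ it is closed under $\omega$-sequences. Its transitive collapse, together with $\pi_{\omega_1}$, yields a code.
\end{proof}

Select a code $A_\sigma$ in almost every $N_\sigma$. Under $\DC$, being a code is first-order, so by \eqref{eq:los} there is a code in $L(\RR,\cF)$. This is a $\Sigma^2_1$ sentence. By Fact~\ref{fact:AD}(2) and (3), there is a $\Delta^2_1$ code $A$. Every set definable over $(\RR,A)$ without parameters is again $\Delta^2_1$, and by the scale property it is the projection of an ordinal definable tree. Taking the least such tree for each formula gives a Suslin code which is ordinal definable in $L(\RR,\cF)$. This model is definable in $V$ and has all the reals, so the same is true in $V$.
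\end{proof}

\section{Collapsing a supercompact cardinal}
We need the following sources of determinacy.

\begin{fact}\label{fact:models}\leavevmode
\begin{enumerate}
\item \textup{(Trang--Wilson \cite{TrangWilson})} Assume $\DC$. If there is a fine, countably complete ultrafilter on $\power_{\omega_1}(\power(\RR))$, then there is an inner model of $\ZF+\AD_\RR$ containing all the reals.\footnote{Theorem~1.7 of \cite{TrangWilson} is phrased as an equiconsistency. The inner model is what its proof produces, as explained there after the statement.}
\item \textup{(Solovay \cite{Solovay})} Under $\AD_\RR$, the filter $\cF$ is a normal, fine, countably complete ultrafilter.
\item \textup{(Woodin; see \cite{RodriguezTrang})} In $\ZFC$ with a proper class of Woodin cardinals, $L(\RR,\cF)$ is determined.
\end{enumerate}
\end{fact}

Let $\theta$ be supercompact. Let $\QQ$ be the forcing of finite partial functions $p$ on $\theta\times\omega$ with $p(\xi,n)\in V_{\xi+1}$, and let $\QQ_\xi$ consist of the conditions with domain included in $\xi\times\omega$. Let $\cG$ be the group of permutations of $\theta\times\omega$ which preserve the first coordinate and move only finitely many points. It witnesses that $\QQ$ is weakly homogeneous. Let $\fix(\xi)$ be the pointwise stabilizer of $\xi\times\omega$. These groups, for $\xi<\theta$, generate a normal filter of subgroups, and $\HS$ denotes the corresponding class of hereditarily symmetric names.

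The next proof adapts to $\ZF$ Takeuti's construction of a model in which $\omega_1$ is supercompact \cite{Takeuti}. The derivation of $\DC$ follows Ikegami and Trang \cite{IkegamiTrang}.

\begin{lemma}[$\ZF$]\label{lem:collapse}
$\QQ$ forces that $L(\RR,\cF)$ is determined.
\end{lemma}
\begin{proof}
Let $H\subseteq\QQ$ be $V$-generic, and let $W=\HS^H$. Given a name $\dot r$ for a real, by the inaccessibility of $\theta$ there is $\xi<\theta$ such that for each $n$, the conditions of $\QQ_\xi$ which decide $\dot r(n)$ are dense in $\QQ_\xi$. So $W$ and $V[H]$ have the same reals.

Every set in $W$ is included in one of the form $X=\{\dot x^H\mid\dot x\in Y\}$, where $Y\subseteq\HS$ is a set closed under $\cG$. Fix such a $Y$, and a sufficiently correct $V_\alpha$ which contains symmetric names for all the objects over $X$ considered below. Let $j\colon V_\beta\to N$ be as in the definition of supercompactness for $\alpha$. We have $j(\QQ)\cong\QQ\times\QQ'$, where $\QQ'$ is the part on $[\theta,j(\theta))\times\omega$. In an outer model, extend $H$ to a $V$-generic $H'\subseteq j(\QQ)$. Then $j\restriction V_\alpha$ lifts to an elementary embedding from $(\HS\cap V_\alpha)^H$ to $W'=j(\HS\cap V_\alpha)^{H'}$.

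For each $\dot x\in\HS\cap V_\alpha$, the name $j(\dot x)$ is fixed by $\fix(\theta)^N$. As $j\restriction Y\in N$, the function $\dot x\mapsto j(\dot x)^{H'}$ on $Y$ belongs to $W'$. The set $Y$ is countable in $W'$, since $\alpha<j(\theta)$. So $\sigma=j[X]$ is a countable set in $W'$. It has the name $\dot\sigma=\{\tup{1,j(\dot x)}\mid\dot x\in Y\}$.

Let $R\in W$ be a relation without terminal points on a non-empty $X_0\subseteq X$. Then $j(R)$ has no terminal points on the countable set $\sigma\cap j(X_0)$, so it has an infinite chain in $W'$. By elementarity $R$ has one in $W$. Thus $W\models\DC$.

The subsets $Z\in W$ of $\power_{\omega_1}(X)^W$ with $\sigma\in j(Z)$ form a fine ultrafilter, closed under intersections of $\omega$-sequences from $W$. To see that it belongs to $W$, let
\[\dot U=\{\tup{p,\dot Z}\in\QQ\times(\HS\cap V_\alpha)\mid p\forces_{j(\QQ)}\dot\sigma\in j(\dot Z)\}.\]
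If $q\in j(\QQ)$ forces $\dot\sigma\in j(\dot Z)$, then so does its part in $\QQ$, because $\fix(\theta)^N$ fixes both names and witnesses the weak homogeneity of $\QQ'$. So the ultrafilter is the restriction of $\dot U^H$ to subsets of $\power_{\omega_1}(X)^W$. If $\tau\in\cG$, then $j(\tau)$ agrees with $\tau$ on $\QQ$, sends $j(\dot Z)$ to $j(\tau\dot Z)$, and fixes $\dot\sigma$. Hence $\tau\dot U=\dot U$, and $\dot U\in\HS$.

Take $X\supseteq\power(\RR)^W$ and project the ultrafilter. By Fact~\ref{fact:models}(1), $W$ has an inner model $P\models\AD_\RR$ containing the reals. By Fact~\ref{fact:models}(2), the club filter of $P$ is an ultrafilter in $P$, so it equals $\cF^{V[H]}\cap P$. Therefore $L(\RR,\cF)$ is the same in $V[H]$ and in $P$, and it inherits $\AD$ and the properties of the measure from $P$. It inherits $\DC_\RR$ from $W$. This gives $\DC$, as each of its non-empty sets is a surjective image of some $\eta\times\RR$.
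\end{proof}

\begin{proposition}[$\ZF$]\label{prop:trees}
Assume \textup{(i)} or \textup{(ii)} of the Main Theorem. For every set-forcing $\PP$ there is $T\in V$ such that $\PP$ forces that $\check T$ is a Suslin code.
\end{proposition}
\begin{proof}
Fix $\gamma$ much larger than the rank of $\PP$. It is enough to find $T\in V$ and, in some generic extension, a transitive model $U$ of enough of $\ZF$ in which $T$ is a Suslin code and $V_\gamma$ is a countable set. Indeed, for every $p\in\PP$ such a $U$ contains a $V$-generic $G\subseteq\PP$ with $p\in G$, and it contains all the reals of $V[G]$. By Lemma~\ref{lem:restrict}, $T$ is a Suslin code in $V[G]$. So no condition forces otherwise.

Assume (i). By Lemma~\ref{lem:collapse}, Theorem~\ref{thm:code} and weak homogeneity, there is $T_0\in V$ which $\QQ$ forces to be a Suslin code. Take a sufficiently correct $V_\alpha$ containing $T_0$, $\QQ$ and $V_\gamma$, and let $j\colon V_\beta\to N$ be a supercompactness embedding for $\alpha$. Let $T=j(T_0)$ and $U=j(V_\alpha)[H']$, where $H'\subseteq j(\QQ)$ is $V$-generic. As $V_\gamma\in N$ and $\gamma<j(\theta)$, these are as required.

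Assume that $\PP_0$ witnesses (ii), and take $\gamma$ above its rank too. After forcing with $\Col(\omega,V_\gamma)$, the forcing $\PP_0\times\Add(\omega,1)$ is countable and atomless, hence equivalent to $\Add(\omega,1)$. So an extension $U$ of $V$ by $\Col(\omega,V_\gamma)\times\Add(\omega,1)$ is a set-generic extension of an extension by $\PP_0$, and it satisfies $\ZFC$ with a proper class of Woodin cardinals. By Fact~\ref{fact:models}(3) and Theorem~\ref{thm:code}, $U$ has an ordinal definable Suslin code $T$. By weak homogeneity, $T\in V$.
\end{proof}

\section{Generic absoluteness for the Chang model}
We can now put the two parts together.

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:trees}, some $T\in V$ is a Suslin code in $V[G]$. By Lemma~\ref{lem:restrict} it is a Suslin code in $N_i$, for $i=0,1$, and its model $(M_i,\in,b_i)$ there embeds elementarily into its model in $V[G]$. Hence $(M_0,\in,b_0)$ and $(M_1,\in,b_1)$ have the same theory with parameters from $\RR^{N_0}\cap\RR^{N_1}$.

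For (1), note that $M_i$ has all the reals and all the countable ordinals of $N_i$. It follows that its $\RR^\#$ is the true $\RR^\#$ of $N_i$. Only the well-foundedness of the models generated by long sequences of indiscernibles is in question. Their ordinals are direct limits of the well-orders generated by finitely many indiscernibles. As at the start of the proof of Theorem~\ref{thm:stretch}, and without any choice, the question reduces to countable lengths, and these are checked in $M_i$. So the theory of $L(\RR)^{N_i}$ with real parameters is that of $L(\RR)^{M_i}$. This gives (1), and the theory includes $\AD+\DC$ because $M_i$ satisfies these axioms.

For (2), work in $N_i$ and assume $\CC$. Given an $\omega$-sequence from $M_i$, we can choose a $\pi$-preimage of each of its entries and code these by one real. By Definition~\ref{def:code}(2) the sequence is in $M_i$. So $M_i$ is closed under $\omega$-sequences, and $b_i=(\kappa,\delta,D)$ is a blueprint in $N_i$. By Theorem~\ref{thm:stretch}, the theory of $\cC^{N_i}$ with real parameters is that of $\cC_{\kappa_{\omega_1}}$. This structure belongs to $M_i$, where it is defined from $b_i$ by the same formula for both values of $i$. This gives (2).

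Finally, $\cC_{\kappa_{\omega_1}}$ satisfies $\AD$, as it lies in $M_i$ and has the same reals. It is a model of $\ZF+V=\cC$ whose height has cofinality $\omega_1$, so by using $\Phi$ we see that it is closed under $\omega$-sequences in $M_i$. Therefore it also inherits $\DC$ from $M_i$.
\end{proof}

\section{Some concluding remarks}
The choice assumption in part (2) cannot be dropped. In the example of \cite[Proposition~7.2]{AK}, $\omega_1$ is singular in the Chang model, although by part (1) it is measurable in $L(\RR)$. The next example shows that choice for sets of reals, or for sets of much higher rank, is no substitute for $\CC$.

\begin{proposition}[$\ZFC$]
Let $\tup{\mu_n\mid n<\omega}$ be an increasing sequence of measurable cardinals. There is a model $N$ of $\ZF$, between $V$ and a set-generic extension, such that $V_{\mu_0}^N=V_{\mu_0}$ and countable choice fails in $\cC^N$.
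\end{proposition}
\begin{proof}
Let $G$ be generic for the finite support product of Prikry forcings at the $\mu_n$. Let $S$ be the set of all subsets of $\mu_n$, for $n<\omega$, which differ finitely from the $n$th Prikry sequence. Let $N$ consist of the sets hereditarily definable in $(V[G],\in,V)$ from members of $V\cup S\cup\{S\}$.

Any two conditions in a tail of the product have extensions with isomorphic cones. The isomorphisms change finitely many stems, so they preserve $S$ and $V[G]$. Hence every subset of $V$ in $N$ lies in some $V[G\restriction n]$. There $\mu_n$ is regular and $V_{\mu_0}$ is unchanged. So $V_{\mu_0}^N=V_{\mu_0}$. In $\cC^N$ the sequence $\tup{\mu_n\mid n<\omega}$ exists and each $\mu_n$ has cofinality $\omega$, but no function chooses a cofinal $\omega$-sequence in every $\mu_n$.
\end{proof}

Since the common theory includes $\DC$, a model $N$ can have the same theory of the Chang model only if $\CC$ holds for the families which belong to $\cC^N$. We have shown that it is enough to have it for the families which belong to $N$. Our proof does not close this remaining gap, as it applies choice to the fibres of $\pi$, which need not be in $\cC^N$.

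\begin{question}
In part (2) of the Main Theorem, is it enough to assume that countable choice holds in $\cC^{N_0}$ and $\cC^{N_1}$?
\end{question}

The large cardinals were used only to make $L(\RR,\cF)$ determined after suitable collapses. For Woodin cardinals we obtained this from a $\ZFC$ theorem, which is why (ii) asks that choice be forceable. We have not been able to remove that requirement. It appears to call for inner model theory in a choiceless universe, as in \cite{Schlutzenberg}.

\begin{question}
Does the Main Theorem follow, in $\ZF$, from a proper class of Woodin cardinals defined by elementary embeddings, even when choice cannot be forced?
\end{question}

\begin{thebibliography}{99}
\bibitem{AK} D.~Asper\'o and A.~Karagila, \emph{Dependent choice, properness, and generic absoluteness}, Rev. Symb. Log. \textbf{14} (2021), 225--249. arXiv:1806.04077.
\bibitem{Gitik} M.~Gitik, \emph{Blowing up power of a singular cardinal---wider gaps}, Ann. Pure Appl. Logic \textbf{116} (2002), 1--38.
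\bibitem{IkegamiTrang} D.~Ikegami and N.~Trang, \emph{On supercompactness of $\omega_1$}, arXiv:1904.01815.
\bibitem{Jech:AC} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.
\bibitem{Jech:ST} T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.
\bibitem{KoellnerWoodin} P.~Koellner and W.~H. Woodin, \emph{Large cardinals from determinacy}, Handbook of Set Theory, Springer, 2010, 1951--2119.
\bibitem{Kunen} K.~Kunen, \emph{A model for the negation of the axiom of choice}, Cambridge Summer School in Mathematical Logic, Lecture Notes in Math. 337, Springer, 1973, 489--494.
\bibitem{Larson:2004} P.~B. Larson, \emph{The Stationary Tower}, University Lecture Series 32, Amer. Math. Soc., 2004.
\bibitem{Larson:2023} P.~B. Larson, \emph{Extensions of the Axiom of Determinacy}, University Lecture Series 78, Amer. Math. Soc., 2023.
\bibitem{LevySolovay} A.~Levy and R.~M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.
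\bibitem{Mitchell} W.~J. Mitchell, \emph{The sharp for the Chang model is small}, Arch. Math. Logic \textbf{56} (2017), 935--982. arXiv:1705.00208.
\bibitem{RodriguezTrang} D.~Rodr\'iguez and N.~Trang, \emph{$L(\RR,\mu)$ is unique}, Adv. Math. \textbf{324} (2018), 355--393.
\bibitem{Schlutzenberg} F.~Schlutzenberg, \emph{Mice with Woodin cardinals from a Reinhardt}, arXiv:2402.04065.
\bibitem{Solovay} R.~M. Solovay, \emph{The independence of $\DC$ from $\AD$}, Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 171--183.
\bibitem{SteelTrang} J.~Steel and N.~Trang, \emph{$\AD^+$, derived models, and $\Sigma_1$-reflection}, notes available on the authors' web pages.
\bibitem{Takeuti} G.~Takeuti, \emph{A relativization of axioms of strong infinity to $\omega_1$}, Ann. Japan Assoc. Philos. Sci. \textbf{3} (1970), 191--204.
\bibitem{Trang} N.~Trang, \emph{Structure theory of $L(\RR,\mu)$ and its applications}, J. Symb. Log. \textbf{80} (2015), 29--55.
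\bibitem{TrangWilson} N.~Trang and T.~M. Wilson, \emph{Determinacy from strong compactness of $\omega_1$}, Ann. Pure Appl. Logic \textbf{172} (2021), 102944. arXiv:1609.05411.
\bibitem{Woodin:1988} W.~H. Woodin, \emph{Supercompact cardinals, sets of reals, and weakly homogeneous trees}, Proc. Nat. Acad. Sci. U.S.A. \textbf{85} (1988), 6587--6591.
\bibitem{Woodin:2010} W.~H. Woodin, \emph{Suitable extender models I}, J. Math. Log. \textbf{10} (2010), 101--339.
\end{thebibliography}
\end{document}
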